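\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sec}{{\rm Sec}}
\newcommand{\sn}[1]{\langle #1\rangle}
\title{\textbf{Identifiability of Gaussian and Location--Scatter Mixtures in Every Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that moment varieties of Gaussian mixtures, with any number of components, have the expected dimension in every dimension once the order is at least eleven, and in every order when the dimension is at most three. The only exception is a case found by Am\'endola, Ranestad and Sturmfels, whose bivariate conjecture follows. From order eleven on, only the means need to be general, and the Gaussians may be replaced by any location--scatter family. On the line, we determine the dimension for mixtures from every translation-invariant algebraic family.
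\end{abstract}

\section{Introduction}

Let $\GG_{n,d}\subset\PP^N$, with $N=\binom{n+d}{d}-1$, be the Zariski closure of the moment vectors, up to order $d$, of the Gaussians on $\RR^n$. Mixtures with $k$ components give rise to the secant variety $\Sec_k(\GG_{n,d})$. Counting its weight, each component has $M=\binom{n+2}{2}$ parameters, so
\begin{equation}\label{eq:exp}
\dim \Sec_k(\GG_{n,d})\,\le\,\min\{N,\;kM-1\}.
\end{equation}
If the dimension is $kM-1$, then the moments determine a general mixture up to finitely many choices, and the model is called {\em algebraically identifiable}.

Am\'endola, Ranestad and Sturmfels \cite[Theorem 1]{ARS} proved equality in (\ref{eq:exp}) for $n=1$, and they showed that it fails for $n\ge3$, $d=3$, $k=2$. They conjectured equality for $n=2$ \cite[Conjecture 2]{ARS}. Our main result covers that case, the case $n=3$, and all $n$ from a fixed order on.

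\begin{theorem}\label{thm:main}
Suppose that $n\le3$ or $d\ge11$. Then equality holds in (\ref{eq:exp}) for all $k$, with the single exception $(n,d,k)=(3,3,2)$.
\end{theorem}

Apart from a few low orders, we need neither Gaussian components nor general covariances. A {\em location--scatter family} consists of the laws of $\mu+Z_\Sigma$, where $\mu\in\RR^n$, the matrix $\Sigma$ ranges over an open set of covariance matrices, and $Z_\Sigma$ has mean zero, covariance $\Sigma$, and moments of order $\le d$ that are smooth in $\Sigma$. An example is $Z_\Sigma=\Sigma^{1/2}Z$ for any standardized random vector $Z$ with finite moments of order $d$.

\begin{theorem}\label{thm:univ}
Suppose that $n=1$, or $n\le3$ and $d\ne3,4,6$, or $d\ge11$. Take $k$ components from arbitrary location--scatter families, with arbitrary covariances and positive weights. For all means outside a proper algebraic subset, the Jacobian of the moments of order $\le d$, with respect to all $kM-1$ parameters, has rank $\min\{N,kM-1\}$.
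\end{theorem}

Thus, if $kM-1\le N$, local identifiability survives every constraint on the covariances and weights. Both theorems rest on an analogue of the Alexander--Hirschowitz Theorem \cite{AH1}. A finite scheme has {\em maximal rank} in degree $d$ if it imposes independent conditions on forms of degree $d$ or lies on no hypersurface of that degree.

\begin{theorem}\label{thm:triple}
For $(n,d)$ as in Theorem \ref{thm:univ}, any number of general triple points in $\PP^n$ has maximal rank in degree $d$.
\end{theorem}

Theorem \ref{thm:triple} was known for $n=2$ \cite{CM}, for $n=3$ and $d\ge9$ \cite{BB,Dum}, and for $d$ beyond a bound depending on $n$ \cite{AH2}. On the statistical side, the closest work is that of Blomenhofer \cite{Blo} and Blomenhofer and Casarotti \cite{BC}. The latter treat Gaussian moments of order exactly $d\ge5$, and they obtain the expected dimension for $k$ outside an interval of length $n(n+3)$ around the parameter count. The univariate theorem has been extended to rational identifiability \cite{LAR} and to gamma and inverse Gaussian mixtures \cite{HRSY}. A related link between location families and osculating spaces of Veronese varieties appears in \cite{Tor}.

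Section 2 passes from mixtures to triple points and settles all translation-invariant families on the line. Section 3 treats $n=2,3$. Section 4 contains the induction on $n$. Section 5 discusses uniqueness and the orders $5\le d\le10$, which we do not settle for $n\ge4$.

\section{One-dimensional Mixtures}

We begin with a reduction that is valid for all $n$. We assume $d\ge3$, since one component already fills $\PP^N$ when $d\le2$. A moment vector is identified with its generating function $\sum m_\alpha t^\alpha/\alpha!$ in $R=\CC[t_1,\dots,t_n]/(t)^{d+1}$. Let $R_{\le2}$ be the subspace of polynomials of degree $\le2$. The space $R$ is dual to the space of polynomials $f(x)$ of degree $\le d$, and
\[
\sn{v(t)e^{p\cdot t},f}\,=\,(v(\partial)f)(p).
\]
Hence $e^{p\cdot t}R_{\le2}$ is the space of conditions imposed by a triple point at $p\in\CC^n$.

\begin{lemma}\label{lem:scale}
Let $T_1,\dots,T_k\subset R$ be subspaces that map isomorphically onto $R/(t)^3$. For general $\mu_i$, the dimension of $\sum e^{\mu_i\cdot t}T_i$ is at least the number of conditions imposed in degree $d$ by $k$ general triple points.
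\end{lemma}

\begin{proof}
Set $\mu_i=p_i/\epsilon$ and apply the automorphism $t\mapsto\epsilon t$. As $\epsilon\to0$, the $i$th summand tends to $e^{p_i\cdot t}R_{\le2}$. The dimension of a sum is lower semicontinuous.
\end{proof}

\begin{proof}[Proof that Theorem \ref{thm:triple} implies Theorem \ref{thm:univ}]
Let $F_i$ be the generating function of the $i$th centered component. The differential of $\sum\lambda_ie^{\mu_i\cdot t}F_i$ has image $\sum e^{\mu_i\cdot t}T_i$, where $T_i$ is spanned by $F_i$, the $t_jF_i$, and the derivatives of $F_i$ in the entries of its covariance matrix. The lowest terms of these elements form a basis of $R_{\le2}$, so Lemma \ref{lem:scale} applies. Imposing $\sum\lambda_i=1$ lowers the rank by one.
\end{proof}

For $n=1$, Theorem \ref{thm:triple} is Hermite interpolation, so we recover the univariate theorem of \cite{ARS}. On the line we can allow any number of shape parameters. The answer is a form of the P\'olya condition from Birkhoff interpolation.

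\begin{theorem}\label{thm:line}
Let $n=1$, and let $X\subset\PP(R)$ be an irreducible variety, not contained in $\{m_0=0\}$, that is stable under the translations $F\mapsto e^{\mu t}F$. Let $r_j-1$ be the dimension of its projection to the moments of order $\le j$, and put $r_{-1}=0$. Then, for all $k$,
\[
\dim\Sec_k(X)\,=\,\min_{-1\le j\le d}\,\{kr_j+d-j-1\}.
\]
\end{theorem}

\begin{proof}
Projecting to order $j$ gives the inequality $\le$. For a subspace $U\subset R$, let $r_j(U)$ be the dimension of its image modulo $t^{j+1}$. We claim that, for general $\mu$,
\begin{equation}\label{eq:polya}
r_l(U+e^{\mu t}T)\,\ge\,\min_{-1\le j\le l}\{r_j(U)+r_j(T)+l-j\}.
\end{equation}
We may assume $l=d$. Scaling as in Lemma \ref{lem:scale}, we may also assume that $U$ and $T$ are spanned by monomials, with exponent sets $A$ and $B$, and that $\mu=1$. The left side is then $|A|$ plus the rank of the matrix $\binom cb$ with $c\in\{0,\dots,d\}\setminus A$ and $b\in B$. A minor with increasing indices $c_i$ and $b_i$ is nonzero precisely when all $b_i\le c_i$ \cite{GV}. So the rank is the size of a largest matching for the relation $b\le c$. By K\H{o}nig's theorem, this is the minimum over $j$ of $|B\cap[0,j]|+|\{j+1,\dots,d\}\setminus A|$. This proves (\ref{eq:polya}).

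Let $T$ be a general tangent space of the cone over $X$. Then $r_j(T)=r_j$, and each $e^{\mu t}T$ is again a tangent space. Since $r_j$ is nondecreasing, induction on $k$ gives $r_l(\sum_{i\le k}e^{\mu_it}T)\ge\min_{j\le l}\{kr_j+l-j\}$. Terracini's Lemma completes the proof.
\end{proof}

\section{Gaussians in Dimensions Two and Three}

For a finite scheme $Z\subset\PP^n$, let $h_e(Z)$ be the dimension of the space of forms of degree $e$ vanishing on $Z$. We write $h^H_e$ for the same quantity on a hyperplane $H=\{y=0\}$. The {\em trace} of $Z$ is $Z\cap H$, and the {\em residual} ${\rm Res}\,Z$ has ideal $I_Z:y$. For $p\in H$, let $D^m_p$ be the scheme with ideal $\mm_p^m+(y^{m-1})$. Thus $D^2_p$ is a double point of $H$. The scheme $D^3_p$ has length $M-1$, its trace is a triple point of $H$, and its residual is $D^2_p$.

We need a case of the differential Horace lemma \cite{AH2}, and we include its short proof.

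\begin{lemma}\label{lem:horace}
Let $p_1,\dots,p_u\in H\setminus Z$ be distinct points, in affine coordinates $(x,y)$. Let $Z_\epsilon$ be the union of $Z$ and the $m$-fold points at $(p_i,\epsilon)$. For general $\epsilon$,
\[
h_d(Z_\epsilon)\,\le\,h^H_d\bigl((Z\cap H)\cup\{p_1,\dots,p_u\}\bigr)+h_{d-1}\bigl({\rm Res}\,Z\cup D^m_{p_1}\cup\dots\cup D^m_{p_u}\bigr).
\]
\end{lemma}

\begin{proof}
By adding general points of $H$ to $Z$, we reduce to the case where the first summand is zero. The polynomials over $\CC[[\epsilon]]$ of degree $\le d$ vanishing on $Z_\epsilon$ form a saturated module, so their reductions modulo $\epsilon$ span a space of dimension $h_d(Z_\epsilon)$. Let $f$ be one of them. Each $f(p_i,0)$ is divisible by $\epsilon^m$, and hence so is $f(x,0)$. For $|\beta|=j<m$, write $\partial_x^\beta f(p_i,y)=(y-\epsilon)^{m-j}q(y)$. If $j\ge1$, then $\epsilon$ divides $q(0)$. So $f$ reduces to $yg$, where $g$ vanishes on ${\rm Res}\,Z$ and on each $D^m_{p_i}$.
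\end{proof}

We say that these $u$ points {\em approach} $H$. The case $u=0$ is the usual restriction sequence. We also use the following obvious fact: if no nonzero member of a linear system vanishes on $H$, then general points of $H$ impose independent conditions until the system is zero.

The next theorem collects the published results on triple points that we need. In $\PP^3$ the proof is computer-assisted; see \cite[Section 2]{BBCS} for a summary.

\begin{theorem}\label{thm:known}
{\rm (i) \cite{CM}} In $\PP^2$, a general union of $k$ triple points has maximal rank in degree $d$, unless $(d,k)$ is $(3,2)$, $(4,2)$ or $(6,5)$.

{\rm (ii) \cite{Mig,BB,Dum}} In $\PP^2$ and $\PP^3$, every general union of double and triple points has maximal rank in all degrees $d\ge9$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:triple} for $n\le3$]
Only $n=3$ and $d=5,7,8$ remain. Here and later, it suffices to treat the values $k=\lfloor(N+1)/M\rfloor$ and $k=\lceil(N+1)/M\rceil$.

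\smallskip\noindent{\em Degree $5$, with $k=5,6$.}
The Cremona transformation $x_i\mapsto1/x_i$ turns quintics that are triple at the four coordinate points into cubics through these points. One more triple point leaves cubic cones, in a space of dimension $10-4=6$. Two more leave binary cubics with four zeros, hence nothing.

\smallskip\noindent{\em Degree $7$, with $k=12$.}
Put six points on a plane $H$. The trace system is zero by Theorem~\ref{thm:known}(i). We are left with sextics that are double at six points of $H$ and triple at general points $P_1,P_2,P_3,Q_1,Q_2,Q_3$. Let $H_P$ and $H_Q$ be the planes spanned by these two triples, and let $\Lambda=H\cap H_Q$. Put three double points on $\Lambda$, let a fourth approach $H_Q$ inside $H$ at a point $p\in\Lambda$, and put a fifth at $S\in H\cap H_P$. Call the sixth $S'$. We now split off $H_Q$, $H_P$ and $H_Q$ in turn. Each trace system is zero:
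\begin{itemize}
\item The sextic on $H_Q$ contains $\Lambda$ and the lines $Q_iQ_j$. The remaining conic would pass through the $Q_i$ and three points of $\Lambda$.
\item The quintic on $H_P$ contains the lines $P_iP_j$. The remaining conic would pass through the $P_i$ and be singular at $S$.
\item The quartic on $H_Q$ is singular at $Q_1,Q_2,Q_3,p$, so it is a union of two conics through these points. The three points of $\Lambda$ lie on three different such conics.
\end{itemize}
What remains are cubics singular at $P_1,P_2,P_3,S'$. They form a space of dimension four, on which $S,Q_1,Q_2,Q_3$ impose independent conditions.

\smallskip\noindent{\em Degree $8$, with $k=16,17$.}
We need two facts. First, no plane septic has two triple and eight double points in general position. Indeed, a quadratic transformation turns it into a sextic with nine double points and one simple point, and there is none \cite{AH1}.

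Second, seven triple and two double points, general in $\PP^3$, have $h_6\le6$. To see this, restrict to the quadric through the nine points. Projection from a triple point turns the trace into plane curves of degree $9$ with eight triple and two double points. These contribute $1$ by Theorem~\ref{thm:known}(ii). The residual quartics contribute $35-28-2=5$ by \cite{AH1}.

For $k=17$, put eight points on a plane $H$ and split off $H$. Then put two more on $H$ and split it off again. Both trace systems are zero. We are left with seven triple points, two double points, and eight simple points on $H$. No sextic with these triple points contains $H$, by the case $d=5$. So the second fact gives $h_8=0$.

For $k=16$, put seven points on $H$. The trace contributes $3$. Next put two more on $H$ and let one approach $H$. This trace contributes at most $3-1=2$. The residual consists of six triple points, one $D^3_p$, two double points, and seven simple points on $H$. Without the simple points it has $h_6\le6+1$, so with them it has $h_6=0$. Hence $h_8\le5$, as required.
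\end{proof}

In the orders $3,4,6$ we must let the covariances vary. The tangent space to the cone over $\GG_{n,d}$ at $e^q$, for $q\in R_{\le2}$, is $e^qR_{\le2}$. Fix general $p_1,\dots,p_k\in\CC^n$. Let $C$ be the space of polynomials of degree $\le d$ that are triple at all $p_i$. Let $K$ be the space of {\em relations}, that is, tuples $v\in R_{\le2}^k$ with $\sum v_ie^{p_i\cdot t}=0$.

\begin{lemma}\label{lem:pert}
For any $g_1,\dots,g_k\in R_{\le2}$, the dimension of $\Sec_k(\GG_{n,d})$ is at least $N-\dim C$ plus the rank of the pairing
\[
K\times C\to\CC,\qquad(v,f)\mapsto\sum\nolimits_i\bigl((g_iv_i)(\partial)f\bigr)(p_i).
\]
\end{lemma}

\begin{proof}
Let $J_\epsilon(v)=\sum v_ie^{p_i\cdot t+\epsilon g_i}$. The pairing is the map $\ker J_0\to{\rm coker}\,J_0$ induced by $dJ_\epsilon/d\epsilon$. For small $\epsilon\ne0$, the rank of $J_\epsilon$ exceeds that of $J_0$ by at least the rank of this map. Now apply Terracini's Lemma.
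\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n\le3$]
By Theorem \ref{thm:univ}, we may assume $n\in\{2,3\}$ and $d\in\{3,4,6\}$. For $n=2$, only the three cases in Theorem \ref{thm:known}(i) remain. Take $p_1=0$ and $p_2=(1,0,\dots,0)$. Call the first coordinate $x$ and the last $z$. If $k=n$, let the $p_i$ span $\{z=0\}$.

\smallskip\noindent{\em Order $3$.}
We must show that $k=n$ fills $\PP^N$. Here $C=\CC z^3$. Quadratics satisfy $2\varphi(0)+\varphi'(0)=2\varphi(1)-\varphi'(1)$. Applied to $\partial_zf$ on the $x$-axis, this is a relation with $v_1=t_n(2+t_1)$. For $g_1=t_n^2$ and all other $g_i=0$, it pairs with $z^3$ to give $12$.

\smallskip\noindent{\em Order $4$.}
Quartics satisfy
\[
12\varphi(0)+6\varphi'(0)+\varphi''(0)\,=\,12\varphi(1)-6\varphi'(1)+\varphi''(1).
\]
This gives a relation on each line $p_ip_j$. If $k\le n+1$, a count of monomials in barycentric coordinates shows that $\dim K=\binom k2$. Let $k=n$, and let $\ell_i$ be the barycentric coordinates on $\{z=0\}$. Take $g_i=\beta_it_n^2$ with distinct scalars $\beta_i$. The pairing of our relations with the elements $z^2\ell_i\ell_j$ of $C$ is diagonal, with entries $8(\beta_i-\beta_j)$. So the dimension is $kM-1$ for all $k\le n$.

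If $n=3$ and $k=4$, then $C$ is spanned by $xyz(1-x-y-z)$. For $g_1=t_2t_3$ and all other $g_i=0$, the relation on the $x$-axis gives $4$. So $\Sec_4(\GG_{3,4})=\PP^N$.

\smallskip\noindent{\em Order $6$.}
Let $(n,k)$ be $(2,5)$ or $(3,9)$, and let $Q=\{\phi=0\}$ be the smooth quadric through the points. We claim that $C=\CC\phi^3$. For $n=2$ this is B\'ezout's Theorem. For $n=3$, let $E\subset Q$ be the elliptic quartic through $p_1,\dots,p_8$. These points are general on $E$. Hence a curve of type $(2j,2j)$ on $Q$ with $j$-fold points there contains $E$, and so equals $jE$. Splitting off $Q$ three times shows that eight triple points have $h_6\le4$. This is maximal rank, which settles $k\le8$. These sextics are the cubic forms in the pencil of quadrics through $E$, and the ninth point selects $\phi^3$.

It follows that $\dim K=3$ for $n=2$ and $\dim K=7$ for $n=3$. Since $Q$ is smooth, $\phi$ and its first partials span the local ring modulo $\mm_{p_i}^2$. Hence the first and second partials of $\phi^3$ span the ideal $(\phi)$ modulo $\mm_{p_i}^3$. Suppose that the pairing vanishes for all $g_i$. Then each component of each relation annihilates $(\phi)$. So $K$ consists of relations among the conditions that the triple points {\em of $Q$} impose on $H^0(\mathcal O_Q(6))$. These relations span a space of dimension $15-13=2$ for $n=2$, and at most $54-48=6$ for $n=3$. This is a contradiction, so the secant variety is $\PP^N$.
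\end{proof}

\section{Higher-dimensional Mixtures}

We shall split off a hyperplane twice. This leaves many simple points, and they allow us to finish with an estimate that is not sharp. The estimate comes from the stationarity argument of \AA dlandsvik \cite{Adl}, in the equivariant form of \cite{BC}, which we apply to several kinds of schemes at once. For double points, Ballico \cite{Bal} has combined such estimates with the Horace method.

Put $\nu(n,e)=\binom{n+e}{e}$, so that $\nu(-1,e)=0$, and put $w=\binom{M-1}{2}$. Fix $n\ge2$ and a degree $e\ge2$. We call $Z$ {\em independent} if it imposes independent conditions in degree $e$. Its {\em slack} is $\nu(n,e)$ minus its length. We write $\sn Z\subset{\rm Sym}^e\CC^{n+1}$ for the space of conditions it imposes.

Let $L$ be either $\PP^n$ or a hyperplane. A {\em piece} is a triple point, a double point of $\PP^n$ supported on $L$, or, if $L$ is a hyperplane, a scheme $D^3_p$ with $p\in L$. Let $Z$ be a general union of pieces, let $T$ be a general piece of a fixed kind, and put $c(Z)=h_e(Z)-h_e(Z\cup T)$. This number cannot increase when $Z$ grows.

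\begin{lemma}\label{lem:stat}
Suppose that $c(Z)$ is less than the length of $T$, and that it stays the same when we add a general piece of any one kind occurring in $Z$. Then every form of degree $e$ through $Z$ vanishes on $L$.
\end{lemma}

\begin{proof}
The nonzero space $K(T)=\sn T\cap\sn Z$ does not change when such a piece is added. By symmetry, it does not change when we then remove an old piece of the same kind. Exchanging the pieces one by one, we see that $K(T)$ depends on $T$ alone. The span of the $K(T)$, for general $T$, therefore lies in $\sn Z$ and is stable under the stabilizer of $L$ in ${\rm GL}_{n+1}$. That group contains a Borel subgroup, so the span contains a highest weight vector $p^e$ with $p\in L$. It then contains $p^e$ for all $p\in L$.
\end{proof}

\begin{corollary}[cf.~\cite{BC}]\label{cor:window}
Let $Y$ consist of $a$ general triple points. If its slack is at least $w$, then $Y$ is independent. In any case, $h_e(Y)\le\max\{0,\,\nu(n,e)+w-aM\}$.
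\end{corollary}

\begin{proof}
Add triple points one at a time. By Lemma \ref{lem:stat} with $L=\PP^n$, once the number of new conditions is below $M$, it decreases strictly until no forms are left. If $Y$ is dependent, then the first $a-1$ points have $h_e\le(M-1)+\dots+1=w+M-1$, so the slack is less than $w$. If $h_e(Y)>0$, then the $j$th point from the end imposes at least $\min\{M,j+1\}$ conditions, so $Y$ imposes at least $aM-w$.
\end{proof}

The next result is our main tool.

\begin{proposition}\label{prop:doubles}
Let $Z$ be a general union of $a$ triple points, $u$ schemes $D^3_p$, and $b\ge1$ double points on $L$, where $u=0$ if $L=\PP^n$. Let $s$ be its slack, and let $0\le\rho\le n$. Then $Z$ is independent, provided that
\begin{itemize}
\item[\rm(A)] $s+(n+1)b\ge w$;
\item[\rm(B)] $L=\PP^n$, or $\,aM+\min\{u,n\}\ge\nu(n,e-1)+w$;
\item[\rm(C)] for $i=0$ and for $i=\rho$,
\[
(n-\rho)M+\tbinom{\rho+1}{2}-\tbinom{i+1}{2}+\nu(i-1,e)\,\le\,s+n+i(b-1).
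\]
\end{itemize}
\end{proposition}

\begin{proof}
Let $Y$ be $Z$ without its double points. We first note:
\begin{equation}\label{eq:inj}
\text{no nonzero form of degree $e$ through $Y$ vanishes on $L$.}
\end{equation}
Indeed, let $L$ be a hyperplane. By (B) and Corollary \ref{cor:window}, the triple points have $h_{e-1}\le\min\{u,n\}$. Up to $n$ of the supports of the $D^3_p$ are general points of $\PP^n$, so $h_{e-1}({\rm Res}\,Y)=0$.

Next we show that $Y$ is independent. Its slack is at least $w$ by (A), so we may assume that $L$ is a hyperplane. Conditions (A) and (B) give $u(M-1)\le\nu(n-1,e)-w$. By Corollary~\ref{cor:window}, the traces of the $D^3_p$ are independent. Differentiating, we see that their residuals are independent in degree $e-1$. Hence the union of the $D^3_p$ is independent.

Suppose that $Y$ is dependent, let $T$ be a triple point, and remove one triple point from $Y$. Then $c<M$ and $h_e\ge w+M$. As long as $h_e>0$, we can lower $c$ by adding a triple point or a $D^3_p$. Otherwise all forms would vanish on $L$ by Lemma \ref{lem:stat}, and by (\ref{eq:inj}) one more triple point would lower $c$ to zero. Each added piece lies in a triple point, so it lowers $h_e$ by at most the current value of $c$. The total drop is at most $w+M-1$, a contradiction.

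Now suppose that $Z$ is dependent. Let $T=2p$ be a double point on $L$, and remove one double point from $Z$. Then $c\le n$ and $h_e\ge s+n+1$. By Lemma \ref{lem:stat} and (\ref{eq:inj}), we reach $c\le\rho$ after adding at most $n-\rho$ pieces, each of length at most $M$. From then on we add only double points, as long as this lowers $c$. We arrive at
\[
Z'=Y'\cup2p_1\cup\dots\cup2p_\beta,\qquad\beta\ge b-1,
\]
where $Y'\supseteq Y$ has no double points, and one more double point does not change $i=c(Z')\le\rho$. By construction,
\begin{equation}\label{eq:left}
h_e(Z')\,\ge\,s+n+1-(n-\rho)M-\tbinom{\rho+1}{2}+\tbinom{i+1}{2}.
\end{equation}

Fix $Y'$. By the exchange argument in Lemma \ref{lem:stat}, the space $K(p)=\sn{2p}\cap\sn{Z'}$ does not depend on $p_1,\dots,p_\beta$. It has codimension $i$ in $\sn{2p}$. By symmetry, in any relation modulo $\sn{Y'}$ among at most $\beta+1$ general double points, the component at $p$ lies in $K(p)$. This has two consequences. The space $U=\sn{Y'}+\sum_jK(p_j)$ contains $K(p)$ for general $p$, and the quotients $\sn{2p_j}/K(p_j)$ are independent modulo $U$. So the space of forms $V=U^\perp$ has dimension $h_e(Z')+i\beta$.

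A general double point on $L$ imposes at most $i$ conditions on $V$. Hence $V$ maps the affine cone over $L$ to a variety of dimension at most $i$, which is dominated by a general $i$-dimensional linear subspace of the cone. By (\ref{eq:inj}), restriction of $V$ to that subspace is injective. Thus $h_e(Z')+i(b-1)\le\nu(i-1,e)$.

The inequality in (C) holds for all $0\le i\le\rho$, since $\nu(i-1,e)-\binom{i+1}{2}$ is convex in $i$. This contradicts (\ref{eq:left}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:triple} for $n\ge4$]
Let $d\ge11$, and assume the theorem for $n-1$. Write $A_j=\nu(n-1,j)$ and $M'=\binom{n+1}{2}=M-n-1$. We may assume that $\xi=kM-\nu(n,d)$ satisfies $|\xi|<M$. Put
\[
\tau=0\ \text{ for }n=4,\qquad\tau=6\ \text{ for }n=5,\qquad\tau=(n-6)M'+10\ \text{ for }n\ge6.
\]
Define integers $k_0,u_0,k_1,u_1$ by
\[
A_d=k_0M'+u_0,\quad0\le u_0<M',\qquad A_{d-1}=nk_0+k_1M'+u_1,\quad\tau\le u_1<\tau+M',
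\]
and put $a=k-k_0-k_1-u_1$. We shall see below that $k_1>u_0$ and $a>0$.

\smallskip\noindent{\em The reduction.}
Put $k_0$ triple points on a hyperplane $H$ and let $u_0$ others approach $H$. The trace system in Lemma \ref{lem:horace} is zero by induction. In the residual, put $k_1-u_0$ more triple points on $H$ and let $u_1$ others approach $H$. The new trace has length $A_{d-1}$. It consists of $u_1$ general points and the scheme
\[
Z_1:\quad k_1\text{ triple points and }k_0\text{ double points of }H,\quad\text{in degree }d-1.
\]
The new residual consists of $k_0$ general points of $H$ and a subscheme of colength $u_0$ in
\[
Z_2:\quad a\text{ triple points, }u_1\text{ schemes }D^3_p,\text{ and }k_1\text{ double points on }H,\quad\text{in degree }d-2.
\]
The slack of $Z_1$ is $u_1$, and that of $Z_2$ is $s=k_0-u_0-\xi$.

Suppose that $Z_1$ is independent and that $Z_2$ satisfies (A), (B), (C). Then the second trace system is zero. Without its simple points, the second residual has $h_{d-2}=k_0-\xi$. By (\ref{eq:inj}), the simple points reduce this to $\max\{0,-\xi\}$. This is the desired bound for our $k$ triple points. It remains to check the numerical conditions.

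\smallskip\noindent{\em The scheme $Z_1$.}
For $n=4$, it is independent by Theorem \ref{thm:known}(ii). For $n\ge5$, we apply Proposition \ref{prop:doubles} in $L=\PP^{n-1}$, with $\rho=\min\{n-1,5\}$. The case $i=0$ of (C) holds because $u_1\ge\tau$. The number $\kappa=A_d/M'$ increases with $n$, and $k_0>\kappa-1$. Hence
\[
\tbinom{\rho+1}{2}+\rho(k_0-1)\,\ge\,\rho\kappa\,\ge\,\frac{\rho\,\nu(\rho,d)}{\nu(\rho,2)}\,=\,\frac{(d+\rho)(d+\rho-1)}{d\,\nu(\rho,2)}\;\nu(\rho-1,d-1).
\]
The last fraction exceeds $1$ for $\rho\in\{4,5\}$ and $d\ge11$. So the case $i=\rho$ follows from the case $i=0$. Condition (A) follows from $nk_0\ge\binom{M'-1}{2}$, which we check below.

\smallskip\noindent{\em All but five pairs $(n,d)$.}
Put
\[
\Psi=A_{d-1}-n\kappa=A_{d-1}\Bigl(1-\frac{2(n+d-1)}{(n+1)d}\Bigr),
\]
\[
\Phi=A_{d-2}-\frac2nA_{d-1}+\kappa=A_{d-2}\Bigl(1-\frac{2(n+d-2)}{n(d-1)}\Bigr)+\kappa.
\]
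We claim that all remaining conditions follow from
\begin{equation}\label{eq:three}
\kappa\ge nM+M'-n,\qquad\Psi\ge\tau+M'+\frac{nw}{2},\qquad\Phi\ge w+(\tau+M')(M-1).
\end{equation}
The first inequality gives $s>\kappa-M'-M+1\ge(n-1)M+1-n$. This is (C) for $Z_2$, with $\rho=1$. The second gives $k_1M'\ge nw/2$, that is, $(n+1)k_1\ge w$. This yields (A) for $Z_2$, and also $k_1\ge M'>u_0$. It further gives
\[
nk_0\,>\,\frac{2A_d}{n+1}-n\,\ge\,\frac{2\Psi}{n+1}-n\,\ge\,\frac{nw}{n+1}\,\ge\,\binom{M'-1}{2}.
\]
The third gives (B) for $Z_2$, because
\[
aM-\nu(n,d-3)=A_{d-2}-\tfrac2n(A_{d-1}-u_1)+k_0+u_0+\xi-u_1(M-1)\,\ge\,\Phi-(u_1+1)(M-1).
\]

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}\hline
$(n,d)$&$\kappa$&$\Psi$&$\Phi$\\\hline
$(4,14)$&$68\ge66$&$288\ge192$&$243\ge231$\\
$(5,13)$&$158\ge115$&$1026\ge496$&$795\ge610$\\
$(6,11)$&$208\ge183$&$1755\ge1084$&$1209\ge1188$\\
$(7,11)$&$442\ge273$&$4914\ge2149$&$3159\ge2905$\\
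$(8,11)$&$884\ge388$&$12376\ge3902$&$7462\ge6138$\\\hline
\end{tabular}
\caption{\label{tab:one}The inequalities (\ref{eq:three}), with left sides rounded down and right sides rounded up}
\end{table}

The factors in parentheses in $\Psi$ and $\Phi$ are positive, and they increase with $n$ and $d$. So (\ref{eq:three}) persists when $d$ grows, and Table \ref{tab:one} gives starting values for $n\le8$.

For $n\ge9$, the right sides of (\ref{eq:three}) are at most $n^3$, $n^5/4$ and $n^5/4$. At $(n,d)=(9,11)$, the left sides exceed $1679$, $28641$ and $16265$, and hence exceed these bounds. For $d=11$, passing from $n$ to $n+1$ multiplies each left side by at least $(n+11)/(n+2)$, which is at least $(1+1/n)^5$. So (\ref{eq:three}) holds for all $n\ge9$ and $d\ge11$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|cccc|c|c|c|}\hline
$(n,d)$&$k$&$k_0$&$u_0$&$k_1$&$u_1$&$a$&$s$&$\nu(n,d-3)+w$\\\hline
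$(4,11)$&91&36&4&14&2&39&32&586\\
$(4,12)$&121, 122&45&5&18&4&54, 55&45, 30&806\\
$(4,13)$&158, 159&56&0&23&1&78, 79&66, 51&1092\\
$(5,11)$&208&91&0&36&6&75&91&1477\\
$(5,12)$&294, 295&121&5&50&10&113, 114&130, 109&2192\\\hline
\end{tabular}
\caption{\label{tab:two}The five remaining pairs}
\end{table}

\smallskip\noindent{\em The five remaining pairs.}
These are listed in Table \ref{tab:two}. Here $(M,w)$ is $(15,91)$ for $n=4$ and $(21,190)$ for $n=5$. We take $\rho=2$ for $Z_2$. Then (C) follows from $2k_1\ge d-2$, together with $s\ge29$ for $n=4$ and $s\ge61$ for $n=5$. Each row satisfies these inequalities, as well as $k_1>u_0$, (A) and (B). For $n=5$ we also have $5k_0\ge91$, as needed for $Z_1$.
\end{proof}

This completes the proofs of Theorems \ref{thm:main}, \ref{thm:univ} and \ref{thm:triple}.

\section{Towards Uniqueness and Lower Orders}

Section 4 of \cite{ARS} asks for bounds on the least order $D(k,n)$ at which mixtures of $k$ Gaussians on $\RR^n$ are algebraically identifiable. Theorem \ref{thm:main} gives the following answer.

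\begin{corollary}
Let $\delta$ be the least $d$ with $\binom{n+d}{d}\ge kM$. Then $\delta\le D(k,n)\le\max\{\delta,11\}$. For $n\le3$ we have $D(k,n)=\delta$, except that $D(2,3)=4$.
\end{corollary}

One spare component makes the solution unique. When parameters and moments are equal in number, finiteness is the most one can ask for.

\begin{proposition}
Let $(n,d)$ be as in Theorem \ref{thm:univ}, with $d\ge5$. If $(k+1)M\le N+1$, then a general mixture of $k$ Gaussians is determined by its moments of order $\le d$. If $kM=N+1$, then the moment equations of a general mixture have at least $d-1$ complex solutions, up to relabeling.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.5]{MM}, a general point of $\Sec_k(X)$ has a unique decomposition if $X$ has a generically finite Gauss map and $\dim\Sec_{k+1}(X)=(k+1)(\dim X+1)-1$. Distinct Gaussians have distinct tangent spaces $e^qR_{\le2}$ when $d\ge4$. This gives the first claim.

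Let $kM=N+1$. Let $V$ be the $M$-dimensional space of polynomials of degree $\le d$ that are triple at $k-1$ general points. Let $\pi_V$ map a weighted Gaussian to its expectations on $V$. By Theorem \ref{thm:triple}, with the last point at infinity, no nonzero member of $V$ has degree $\le d-3$ in $y=x_n$. Rescaling $y$ therefore degenerates $V$ to the space $V_0$ of multiples of $y^{d-2}$.

We claim that $\pi_{V_0}$ has degree $d-1$. Let $\lambda$ be the weight, and let $\mu,\sigma,m_j$ be the mean, variance and moments of $y$. Prescribe $\lambda(m_{d-2},m_{d-1},m_d)=(c_0,c_1,c_2)$. The recursion $m_d=\mu m_{d-1}+(d-1)\sigma m_{d-2}$ makes $\sigma$ an affine function of $\mu$. Then $c_0m_{d-1}=c_1m_{d-2}$ has degree $d-1$ in $\mu$. Each root gives a solution, since two consecutive moments vanish only for $\mu=\sigma=0$. The other parameters are found from successive linear equations. This proves the claim.

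By semicontinuity, some fiber of $\pi_V$ has $d-1$ points $z_j$ at which the differential is invertible. Let $\Theta(\theta)$ parametrize the sums of $k-1$ weighted Gaussians near the unit masses at our points. Its differential at $0$ is an isomorphism onto $V^\perp$. At $\epsilon=0$, the equation
\[
\epsilon^{-1}\bigl(\Theta(\epsilon\theta)-\Theta(0)\bigr)+z\,=\,z_1
\]
has a nondegenerate solution $(\theta,z_j)$ for each $j$, and these solutions persist for small $\epsilon$. So all points near $\Theta(0)+\epsilon z_1$ have $d-1$ decompositions, which differ in their component of small weight.
\end{proof}

For Gaussians with equal covariances, equality holds in Lemma \ref{lem:scale}. The triple quadrics in Section 3 thus show that the bound $11$ in Theorems \ref{thm:univ} and \ref{thm:triple} cannot be lowered below $7$. For general covariances we expect more, in line with the experiments in \cite{ARS,Blo}.

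\begin{conjecture}
Equality holds in (\ref{eq:exp}) for all $n$ and $k$ whenever $d\ge5$.
\end{conjecture}

This would be optimal, since \cite{ARS} exhibits defective cases with $d=4$. We have not proved it for $n\ge4$ and $5\le d\le10$. Our induction first breaks down at $(n,d)=(4,10)$, where the error term $w$ in Corollary \ref{cor:window} exceeds the available slack.

\end{document}
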